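\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\br}{{\bf r}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\ex}{{\bf e}_x}
\newcommand{\prt}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\begin{document}

\title{Nonlinear ship waves and a Rydberg series of oblique solitons
in the flow of a Bose-Einstein condensate past a weak obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The nonlinear far field of a weak obstacle in a two-dimensional
supersonic condensate flow is calculated by matched asymptotic
expansions for an arbitrary Mach number. However weak the obstacle,
the linear ship-wave pattern is not the limit at large distances.
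The waves drive a mean flow and acquire a phase shift logarithmic in
the distance; both are found in closed form. Near the Mach cone the
mean density has a Coulomb tail, which generically breaks up into an
infinite series of oblique dark solitons with depths
$\gamma^2/(j+\alpha)^2$, $j=0,1,2,\ldots$ The constants $\gamma$ and
$\alpha$ are given by one integral of the obstacle's Fourier
spectrum, which is evaluated for a point-like obstacle. They also
determine the wave amplitude next to the cone, where the linear
formula fails.
\end{abstract}

\section{Introduction}

A dilute Bose-Einstein condensate with repulsion between atoms
supports both linear waves and nonlinear excitations. We use units in
which the undisturbed density, the speed of sound and $\hbar/m$ equal
unity. The Gross-Pitaevskii equation then reads
\begin{equation}\label{gp}
 i\Psi_t=-\tfrac12\Delta\Psi+\left(|\Psi|^2+V(\br)\right)\Psi ,
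\end{equation}
and small disturbances obey the Bogoliubov law
\begin{equation}\label{bog}
 \om(k)=k\sqrt{1+k^2/4}.
\end{equation}
Let a two-dimensional condensate move along the $x$ axis with Mach
number $M>1$ past a localized potential $V$. The Mach cone
$x=\beta|y|$, where $\beta=\sqrt{M^2-1}$, divides the wake into two
parts. The exterior is filled with stationary ``ship waves''
\cite{caruso,gegk}, and in the interior oblique dark solitons can
appear \cite{egk}.

The amplitude of the ship waves was found in the linear approximation
by Gladush and Kamchatnov \cite{gk}. The wave vector in a given
direction is
\begin{equation}\label{keta}
 \bk=k(-\cos\eta,\sin\eta),\quad k=2\sqrt{M^2\cos^2\eta-1},\quad
 |\eta|<\eta_0=\arctan\beta,
\end{equation}
where $\eta$ is chosen so that the group velocity points along $\br$.
The density is $n=1+a\cos(\bk\cdot\br+\Theta_0)$, with
\begin{equation}\label{amp}
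 a^2=\frac{2k|F|^2}{\pi r}\,
 \frac{[(M^2-2)k^2+4\beta^2]^{1/2}}{P},\qquad P=(M^2-2)k^2+6\beta^2 .
\end{equation}
Here $F=V_0$ for the point obstacle $V_0\delta(\br)$ of \cite{gk}, and
in general $F=\hat V(\bk)=\int Ve^{-i\bk\cdot\br}d\br$. This theory
was extended to obstacles of finite size and to three dimensions
\cite{gsk,horng}, and to other equations of state \cite{lhy}. In these
works the waves remain linear, and the soliton parameters are not
calculated from the obstacle. Such a calculation has been made for
impenetrable slender bodies much longer than the healing length. It
reduces the problem either to the Korteweg-de Vries (KdV) equation
\cite{karpman,ek} or, for $M\gg1$, to the one-dimensional nonlinear
Schr\"odinger (NLS) equation \cite{ekkag}. Both reductions discard the
waves that travel upstream.

Since $a\to0$ as $r\to\infty$, it was concluded in \cite{gk} that the
linear theory holds at all sufficiently large distances. However, the
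nonlinear frequency shift is of order $a^2\propto1/r$, and its
integral along a ray diverges. Moreover, along the Mach cone
dispersion is too weak to suppress the nonlinearity. Our aim is to
find the far field with both effects included, for any fixed $M>1$ and
any smooth localized potential of small strength $\eps$. We obtain the
logarithmic phase shift (\ref{phase}), (\ref{G}), the soliton spectrum
(\ref{rydberg}), and the amplitude (\ref{Fcone}) near the cone. The
solitons have no threshold in $\eps$. Their number is infinite because
of the upstream waves, so this effect is absent from the reductions
just mentioned.

The tools are known ones: Whitham's averaged Lagrangian
\cite{whitham}, the KdV reduction along a Mach line
\cite{karpman,ek}, and inverse scattering \cite{ggkm}. Logarithmic
phases are familiar from one-dimensional integrable equations
\cite{zm,as}, and secular third-order terms on the cusp line of
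Kelvin's pattern were found by Newman \cite{newman}. The derivation is
asymptotic. We assume that the stationary flow exists and admits the
expansions used below, and we do not prove an existence theorem.

\section{The theory of nonlinear ship waves outside the Mach cone}

We put $\Psi=\sqrt n\exp[i(Mx+\phi)-i(1+M^2/2)t]$ and $n=1+\rho$. A
stationary flow satisfies
\begin{equation}\label{hydro}
\begin{gathered}
 M\rho_x+\nabla\cdot(n\nabla\phi)=0,\qquad \rho+M\phi_x+Q=0,\\
 Q=\tfrac12|\nabla\phi|^2-\frac{\Delta\sqrt n}{2\sqrt n}+V .
\end{gathered}
\end{equation}
These are the Euler-Lagrange equations of
\begin{equation}\label{lag}
 L=M\rho\phi_x+\tfrac12(1+\rho)|\nabla\phi|^2+\tfrac12\rho^2
 +\frac{|\nabla\rho|^2}{8(1+\rho)}+V\rho .
\end{equation}
As in \cite{gk}, no waves come in from infinity.

Stationary linear waves obey $\Omega(\bk)\equiv\om(k)+Mk_x=0$, which
is the curve (\ref{keta}). We write $c=-Mk_x/k=M\cos\eta$, so that
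$c^2=1+k^2/4$ on this curve. The group velocity
$\bv=\prt\Omega/\prt\bk$ equals
\begin{equation}\label{v}
 \bv=\frac1M\left(1-M^2\cos2\eta,\;M^2\sin2\eta-\tan\eta\right),
\end{equation}
and hence
\begin{equation}\label{jac}
 |\bv|^2=\frac{(M^2-2)k^2+4\beta^2}{4c^2},\qquad
 \bv\times\prt_\eta\bv=-\frac{P}{2c^2}<0 .
\end{equation}
The rays $\br=\zeta\bv(\eta)$, where $\zeta>0$ is the travel time,
cover the exterior of the cone once and form no caustics.

At large $r$ we look for a modulated wave
\begin{equation}\label{ansatz}
\begin{split}
 \rho&=\bar\rho+a\cos\Theta+b\cos2\Theta+\ldots,\\
 \phi&=\Phi+\frac{u_1}{k}\sin\Theta+\frac{u_2}{2k}\sin2\Theta+\ldots,
 \qquad\bk=\nabla\Theta .
\end{split}
\end{equation}
Here $a,u_1\sim r^{-1/2}$ and $b,u_2,\bar\rho,\nabla\Phi\sim r^{-1}$.
No harmonic is resonant, because $\om(mk)>m\om(k)$ for $m\ge2$. We
insert (\ref{ansatz}) into (\ref{lag}), average over $\Theta$, and
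keep terms up to order $r^{-2}$. Terms linear in the gradients of the
amplitudes are odd in $\Theta$ and drop out. Terms quadratic in these
gradients are $O(r^{-3})$.

The part quadratic in the first harmonic is
$\frac14[u_1^2-2cau_1+(1+k^2/4)a^2]$. It is stationary at $u_1=ca$,
where it equals $N\Omega(\bk)$. To leading order the wave action
density $N$ is
\begin{equation}\label{N}
 N=\frac{ca^2}{2k}.
\end{equation}
In the remaining terms we may set $u_1=ca$ and $c^2=1+k^2/4$. They
become
\begin{equation}\label{L4}
\begin{split}
 &M\bar\rho\Phi_x+\tfrac12|\nabla\Phi|^2+\tfrac12\bar\rho^2
 +\tfrac14a^2\bar\rho+N\bk\cdot\nabla\Phi\\
 &+\frac{u_2^2}4-\frac{cu_2}{2}\Big(b-\frac{a^2}2\Big)
 +\frac{1+k^2}4b^2+\Big(\frac{c^2}8-\frac{3k^2}{32}\Big)a^2b
 +\frac{k^2a^4}{64}.
\end{split}
\end{equation}
Variation in $u_2$ gives $u_2=c(b-a^2/2)$ and reduces the second line
to $(3k^2b^2+6a^2b-a^4)/16$. Variation in $b$ and $\bar\rho$ then gives
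\begin{equation}\label{harm}
 b=-a^2/k^2,\qquad\bar\rho=-M\Phi_x-a^2/4 .
\end{equation}
The averaged Lagrangian is therefore
\begin{equation}\label{avL}
\begin{gathered}
 \bar L=\tfrac12(\Phi_y^2-\beta^2\Phi_x^2)
 +N(\Omega+\bw\cdot\nabla\Phi)+\tfrac12gN^2,\\
 \bw=\bk-\frac{Mk}{2c}\,\ex,\qquad g=-\frac{3(k^2+2)}{k^2+4}.
\end{gathered}
\end{equation}
Varying $\Theta$, $\Phi$ and $N$, we obtain to the required order
\begin{gather}
 \nabla\cdot(N\bv)=0,\label{action}\\
 \Phi_{yy}-\beta^2\Phi_{xx}=-\nabla\cdot(N\bw),\label{mean}\\
 \Omega(\nabla\Theta)+\bw\cdot\nabla\Phi+gN=0.\label{eik}
\end{gather}

Equation (\ref{action}) gives $N=B(\eta)/\zeta$. The action flux
carried by the rays in an interval $d\eta$ is
$B|\bv\times\prt_\eta\bv|\,d\eta$. We denote it by $|F|^2d\eta/\pi$,
so that
\begin{equation}\label{B}
 B=\frac{2c^2|F|^2}{\pi P}.
\end{equation}
Together with (\ref{jac}) and (\ref{N}) this is exactly the law
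(\ref{amp}). At moderate distances the linear theory applies, and
matching to it gives $|F|=|\hat V(\bk)|+O(\eps^2)$ at fixed $\eta$.

To solve (\ref{mean}) we pass to the characteristic coordinates
$\xi_\pm=x\mp\beta y$. We write $\prt_\pm=\prt/\prt\xi_\pm$ and
$v_\pm=v_x\mp\beta v_y$, and likewise for other vectors. Then
\begin{equation}\label{char}
 4\beta^2\prt_+\prt_-\Phi=\prt_+(Nw_+)+\prt_-(Nw_-).
\end{equation}
In terms of $t=\tan\eta$, $|t|<\beta$, we have
\begin{equation}\label{vw}
\begin{gathered}
 v_+=-\frac{(\beta-t)D(t)}{M(1+t^2)},\qquad
 w_+=-\frac{\sqrt{\beta^2-t^2}\,(t^2+2\beta t+3)}{1+t^2},\\
 D(t)=\beta t^2+2M^2t+\beta .
\end{gathered}
\end{equation}
The components $v_-,w_-$ follow by the replacement $t\to-t$. The
function $v_+$ has one zero inside the interval, at
\begin{equation}\label{star}
 t_*=\tan\eta_*=\frac{S-M^2}{\beta},\qquad S=\sqrt{M^4-M^2+1}.
\end{equation}
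The ray $\eta_*$ runs along the upstream continuation of the Mach line
$\xi_+=0$. On it the wave packets are in resonance with long sound
waves, in the sense of \cite{dr}.

Long sound waves travel downstream. The absence of incoming sound thus
means that $\prt_+\Phi\to0$ as $\xi_-\to-\infty$ at fixed $\xi_+$.
Since $Nw_+$ is homogeneous of degree $-1$ in $\br$, Euler's identity
gives
\[
 \xi_+\prt_+(Nw_+)=-\prt_-(\xi_-Nw_+),
\]
and (\ref{char}) can be integrated over $\xi_-$ explicitly. The
product $\xi_-Nw_+=Bv_-w_+$ does not vanish at the lower limit. It
tends to its value on the resonant ray. Treating $\prt_-\Phi$ in the
same way, we get
\begin{equation}\label{flow}
 \prt_\pm\Phi=\frac1{\xi_\pm}
 \left[\gamma_\pm\mp\frac{B(w_+v_--w_-v_+)}{4\beta^2}\right],\qquad
 \gamma_\pm=\left.\frac{Bw_\pm v_\mp}{4\beta^2}\right|_{\eta=\pm\eta_*}.
\end{equation}
This flow is regular on the upstream Mach lines, where the bracket
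vanishes. From (\ref{jac}), (\ref{B}) and the identity
$2\beta\,\bv\times\prt_\eta\bv=v_+\prt_\eta v_--v_-\prt_\eta v_+$ we
find
\begin{equation}\label{gamma}
 \gamma_+=\left.\frac{|F|^2w_+}{2\pi\beta\,\prt_\eta v_+}\right|_{\eta_*}
 =|F(\eta_*)|^2\,\frac{M^2+1+S}{4\pi\beta MS}
 \sqrt{\frac{S-1}{2M^2-1-S}}\ge0 .
\end{equation}
For $\gamma_-$ one takes $F(-\eta_*)$ in the last expression. Inside
the cone $B=0$, but the terms with $\gamma_\pm$ remain. They produce
the long-range rarefaction
\begin{equation}\label{inside}
 \bar\rho=-M\left(\frac{\gamma_+}{x-\beta y}
 +\frac{\gamma_-}{x+\beta y}\right).
\end{equation}

We can now integrate (\ref{eik}). For $\Theta=\bk\cdot\br+\Theta_1$ it
gives $d\Theta_1/d\zeta=-G/\zeta$ along a ray, where
$G=\zeta(gN+\bw\cdot\nabla\Phi)$ depends on $\eta$ only. Hence in any
fixed direction outside the cone
\begin{equation}\label{phase}
 n-1\cong a\cos\left[\bk\cdot\br-G(\eta)\ln r+\Theta_0(\eta)\right],
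 \qquad r\to\infty,
\end{equation}
with $a$ given by (\ref{amp}). Using (\ref{flow}) and
$w_+v_--w_-v_+=2\beta\,\bw\times\bv$, we have
\[
 G=B\left[g-\frac{(\bw\times\bv)^2}{v_+v_-}\right]
 +\gamma_+\frac{w_+}{v_+}+\gamma_-\frac{w_-}{v_-}.
\]
The products that enter here are
\[
\begin{gathered}
 \bw\times\bv=-\frac{Mk(k^2+3)\sin\eta}{2c^2},\qquad
 v_+v_-=\frac{k^2\Lambda}{4c^2},\\
 \Lambda=\tfrac14(k^2+2)(k^2+6)-M^2(k^2+3).
\end{gathered}
\]
Their substitution yields
\begin{equation}\label{G}
 G=\frac{|F|^2}{2\pi\Lambda}
 \left[\frac{k^4(k^2+2)}{4P}-k^2-3\right]
 +\gamma_+\frac{w_+}{v_+}+\gamma_-\frac{w_-}{v_-}.
\end{equation}
The poles of the separate terms at $\eta=\pm\eta_*$ cancel, since
(\ref{flow}) is regular there. Directly in front of the obstacle,
\begin{equation}\label{front}
 G(0)=-\frac{3|F(0)|^2}{2\pi\beta^2}
 +\frac{3M}{\beta}(\gamma_++\gamma_-).
\end{equation}

Thus the crests drift without bound from their linear positions. The
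drift in one direction depends also on the waves emitted in the two
resonant directions. The small parameter in this section was $1/r$,
and weakness of the obstacle served only to identify $F$. Equations
(\ref{phase}) and (\ref{G}) therefore hold for a strong obstacle too,
provided its exterior field has the form (\ref{ansatz}).

\section{The theory of solitons and waves near the Mach cone}

The flow (\ref{flow}) is singular on the cone, so a separate expansion
is needed there. We consider the upper Mach line and write
$\gamma=\gamma_+$. The lower line is obtained by reflection of the
obstacle. We suppose that $\gamma>0$, that is, $\hat V$ does not
vanish at the resonant wave vector. Let $z=\xi_+/M$ be the distance
from the line, positive inside the cone, and let $s=M\xi_-/2\beta$,
which measures the distance along it.

Elimination of $\rho_x$ from (\ref{hydro}) gives the exact equation
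\begin{equation}\label{exact}
 4\beta^2\prt_+\prt_-\phi=\prt_+J_++\prt_-J_-,\qquad
 \bJ=\rho\nabla\phi-MQ\,\ex .
\end{equation}
In the wave (\ref{ansatz}) the averages of $\rho\nabla\phi$ and $Q$
are $N\bk$ and $a^2/4$. The average of $\bJ$ is then $N\bw$, in
agreement with (\ref{char}).

In the layer $|z|\ll s$ the waves are long and depend on $s$ slowly.
There $\rho\cong-\phi_z$ and
$J_+\cong M(\frac14\rho_{zz}-\frac32\rho^2)$, while $\prt_-J_-$ is
negligible. The left side of (\ref{exact}) is $2\beta\phi_{zs}$, and
we arrive at the KdV equation
\begin{equation}\label{kdv}
 q_\tau-6qq_z+q_{zzz}=0,\qquad q=2\rho=-2\phi_z,\qquad\tau=\frac{s}{8\beta}.
\end{equation}
The structures found below have width $\sim\eps^{-2}$ and develop over
$s\sim\eps^{-6}$. For them the terms omitted from (\ref{kdv}) are of
relative order $\eps^4$. We take the initial data in the overlap region
\begin{equation}\label{overlap}
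 \eps^{-2}\ll s\ll\eps^{-6}.
\end{equation}
Here the layer already contains the scale $|z|\sim\eps^{-2}$. The
series $\phi=\phi_1+\phi_2+\ldots$ in powers of $V$ still applies,
since up to logarithms its further terms carry additional powers of
$\eps$ or $\eps^2s^{1/3}$.

In the first order, the term $-MV\ex$ in $\bJ$ launches the pulse
$-\hat V(0)\delta(z)/2\beta$. Dispersion spreads it into
\begin{equation}\label{airy}
 \phi_1\cong-\frac{\hat V(0)}{2\beta(3\tau)^{1/3}}\,
 \mathrm{Ai}\!\left(\frac z{(3\tau)^{1/3}}\right).
\end{equation}

In the second order, the non-oscillating part of $\phi_2$ at
$|z|\gg s^{1/3}$ is $\Phi$. We need its change across the line, which
(\ref{flow}) does not determine. Choose $z_1<0<z_2$ with
$s^{1/3}\ll|z_{1,2}|\ll s$. We integrate (\ref{exact}) over the region
$z_1<z<z_2$, $-R<\xi_-<2\beta s/M$, and let $R\to\infty$. The obstacle
lies inside this region. But the right side of (\ref{exact}) is a
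divergence, so only the far field on the boundary enters. The flux of
$\bJ$ through the short sides is $O(\eps^2|z|/s)$. The crossing of the
lower Mach line contributes $O(\eps^2/z_2)$, by the analogue of
(\ref{airy}). Both are negligible, and we are left with
\begin{equation}\label{rect}
 4\beta^2[\Phi(z_2)-\Phi(z_1)]=I(z_2)-I(z_1),\qquad
 I(z)=\int_{-R}^{2\beta s/M}Nw_+\,d\xi_- .
\end{equation}

We change the variable in $I$ to $\eta$. Conservation of action gives
$N|v_+|\,|d\xi_-|=2\beta|F|^2|d\eta|/\pi$. The line $z=z_1$ is crossed
by the rays $\eta>\eta_*$, on which $v_+<0$. The line $z=z_2$ is
crossed by the rays $\eta<\eta_*$, on which $v_+>0$. Therefore
\begin{equation}\label{two}
 \Phi(z_2)-\Phi(z_1)=\frac1{2\pi\beta}
 \left(\int_{-\eta_0}^{\eta_*-e_2}+\int_{\eta_*+e_1}^{\eta_0}\right)
 |F|^2\frac{w_+}{v_+}\,d\eta .
\end{equation}
A ray meets such a line at $\xi_-=Mzv_-/v_+$. The lower limit $-R$
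thus produces cutoffs $e_{1,2}\propto|z_{1,2}|/R$, with the same
coefficient on both sides. The upper limit removes only rays with
$k\lesssim(|z_1|/s)^{1/2}$. These contribute $O(\eps^2k)$ and have
been restored in (\ref{two}).

By (\ref{gamma}), the function $|F|^2w_+/2\pi\beta v_+$ has residue
$\gamma$ at $\eta_*$. So (\ref{two}) tends to the principal value of
the integral plus $\gamma\ln(z_2/|z_1|)$. Both terms are expressed
through the complex number
\begin{equation}\label{Sigma}
 \Sigma=\frac1{\pi\beta}\int_{-\eta_0}^{\eta_0}
 \frac{|\hat V(\bk)|^2\,w_+}{v_++i0}\,d\eta,\qquad
 \gamma=\frac{\im\Sigma}{2\pi},\qquad
 \alpha\equiv\frac{\arg\Sigma}{\pi}\in(0,1).
\end{equation}
Namely, on the scale $|z|\sim\eps^{-2}$,
\begin{equation}\label{data}
\begin{gathered}
 \phi_2=\gamma\ln|z|+\tfrac14\re\Sigma\;\mathrm{sgn}\,z+\mathrm{const},\\
 q_2=-\re\Sigma\;\delta(z)-\frac{2\gamma}{z}.
\end{gathered}
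\end{equation}
The singularity is smoothed over the much smaller width $s^{1/3}$.

The evolution under (\ref{kdv}) is determined by the spectral problem
\cite{ggkm}
\begin{equation}\label{schr}
 -f''+(q_1+q_2)f=-\nu^2f,\qquad q_1=-2\phi_1',
\end{equation}
in which $\nu\sim\eps^2$. Although $q_1$ is of first order, it does
not contribute on this scale. Indeed, the substitution
$f=e^H\tilde f$ with $H'=-2\phi_1$ gives
\[
 -(e^{2H}\tilde f')'+e^{2H}(q_2-4\phi_1^2)\tilde f=-\nu^2e^{2H}\tilde f .
\]
By (\ref{airy}), $H=O(\eps)$ uniformly. The integral of $\phi_1^2$
over $|z|\lesssim\eps^{-2}$ is $O(\eps^2(\eps^2s)^{-1/2})$, which is
small compared with $|\Sigma|\sim\eps^2$ by (\ref{overlap}). To
leading order the potential is therefore $q_2$ alone.

Integration of (\ref{schr}) across the smoothed singularity shows that
$f$ and $f'+2\phi_2f$ are continuous. The logarithm in (\ref{data}) is
even, so
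\begin{equation}\label{match}
 \lim_{z\to+0}\,[f'(z)-f'(-z)]=-\re\Sigma\,f(0).
\end{equation}
Connection conditions of this kind for the odd Coulomb potential are
discussed in \cite{moshinsky,golovaty}. Put $\lambda=\gamma/\nu$. The
solutions that decay on the two half-axes are the Whittaker functions
\[
 f_\pm=W_{\pm\lambda,1/2}(2\nu|z|)\sim(2\nu|z|)^{\pm\lambda}e^{-\nu|z|},
 \qquad z\to\pm\infty .
\]
For a small argument $x$,
\[
 W_{\lambda,1/2}\to\frac1{\Gamma(1-\lambda)},\qquad
 \frac{W'_{\lambda,1/2}}{W_{\lambda,1/2}}
 =-\lambda[\ln x+\psi(1-\lambda)+2C]-\frac12+o(1),
\]
where $\psi=\Gamma'/\Gamma$ and $C$ is Euler's constant. The
logarithms cancel in (\ref{match}). We use the identities
$\psi(1+\lambda)-\psi(1-\lambda)=1/\lambda-\pi\cot\pi\lambda$ and
$\Gamma(1+\lambda)\Gamma(1-\lambda)=\pi\lambda/\sin\pi\lambda$. The
Wronskian of the two solutions, continued by (\ref{match}), is then
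\[
 f_-f_+'-f_-'f_+=\frac{\sin\pi\lambda}{\pi\lambda}
 \left(\re\Sigma-2\pi\gamma\cot\pi\lambda\right).
\]
It equals $-2\nu/T$, where $T$ is the transmission coefficient with
the Coulomb phases removed. Since $\re\Sigma=2\pi\gamma\cot\pi\alpha$,
we obtain
\begin{equation}\label{T}
 \frac1{T}=\frac{\sin\pi(\alpha-\gamma/\nu)}{\sin\pi\alpha}.
\end{equation}

We now apply two standard results on the KdV equation
\cite{ggkm,zm,as}. First, each zero $\nu>0$ of $1/T$ gives a soliton
$q=-2\nu^2/\cosh^2[\nu(z-4\nu^2\tau-z_0)]$. Second, along
$z=-3k^2\tau$ the solution tends to a sinusoidal wave with wave number
$k$ and squared amplitude $(k/3\pi\tau)\ln|T|^{-2}$, where $T$ is
taken at $\nu=-ik/2$.

These results refer to rapidly decreasing data, so the tails need a
comment. A smooth cutoff of the tails at a large distance changes any
given eigenvalue, and $|T|$ at any given $k$, arbitrarily little. A
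soliton or a wave packet that has travelled this far moves on a slowly
varying background $q\propto1/\tau$. This background only shifts its
position or phase in proportion to $\ln\tau$. (For a one-sided Coulomb
tail, the infinite discrete spectrum and the logarithmic displacement
of solitons are established in \cite{ist}.) For a wave packet the
background is $q=2\gamma/3k^2\tau$, and the phase shift is
$-\int6kq\,d\tau=-(4\gamma/k)\ln\tau$. This agrees with the term
$\gamma_+w_+/v_+$ in (\ref{G}), because $w_+/v_+\cong4/k$ as
$\eta\to\eta_0$.

The zeros of (\ref{T}) form the Rydberg series
\begin{equation}\label{rydberg}
 \nu_j=\frac{\gamma}{j+\alpha},\qquad j=0,1,2,\ldots
\end{equation}
The obstacle thus generates an infinite fan of solitons
\begin{equation}\label{soliton}
 n=1-\frac{\nu_j^2}{\cosh^2\left[\nu_j
 \left(z-\nu_j^2s/2\beta+O(\ln s)\right)\right]} .
\end{equation}
The $j$th soliton has depth $\nu_j^2$ and lies inside the cone, at the
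angle $\nu_j^2/2\beta$ to the Mach line. It is a shallow member of the
exact family found in \cite{egk}. The depths are of order $\eps^4$,
and to this order they are the same for attractive and repulsive
obstacles. In the exceptional case $\gamma=0$, equation (\ref{T})
reduces to $1/T=1-\Sigma/2\nu$. There is then a single soliton with
$\nu=\Sigma/2$ if $\Sigma>0$.

The continuous spectrum gives the ship waves next to the cone. For
$k\ll1$ equation (\ref{amp}) becomes $a^2=2k|F|^2/3\pi\beta r$. The
KdV amplitude gives $a^2=(2\beta k/3\pi r)\ln|T|^{-2}$. Hence for
$k\sim\eps^2$ the quantity $|\hat V|^2$ of the linear theory must be
replaced by
\begin{equation}\label{Fcone}
 |F|^2=\beta^2\ln\left[1+
 \frac{\sinh^2(2\pi\gamma/k)}{\sin^2\pi\alpha}\right].
\end{equation}
This is of order unity, whereas the linear value is of order $\eps^2$.
In particular, $ra^2$ tends to the constant $8\beta\gamma/3$ as the
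direction approaches the cone, while in the linear theory it tends to
zero. The limit $r\to\infty$ is taken first here.

Let us check the results against the integrable limit. Take $M\gg1$
with a fixed smooth obstacle. The flow is then described by the
one-dimensional NLS equation with time $x/M$ \cite{ekkag}. The
obstacle imprints the initial state $\Psi=e^{-iA(y)}$, where
$A=M^{-1}\int V\,dx$. In our formulas the resonant wave number is
about $2M$, so $\gamma_\pm$ are negligible. Also $|F|=M|\hat A(k)|$
and $|d\eta|=k\,dk/4cM$. For the two signs of $k_y$, equation
(\ref{vw}) gives $w_+/v_+=k/2(c\mp1)$, and the sum of these values is
$4c/k$. Equations (\ref{Sigma}) and (\ref{G}) reduce to
\begin{equation}\label{hyper}
 \nu_0=\frac\Sigma2=\frac12\int A^2dy,\qquad G=\frac{|\hat A(k)|^2}{2\pi}.
\end{equation}

The same quantities follow independently from the Zakharov-Shabat
problem \cite{zs}. After a gauge transformation its operator is
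$-i\sigma_3\prt_y+\sigma_1+U$, where $U=-A'/2$ and $\sigma_{1,3}$ are
Pauli matrices. A soliton of depth $\nu^2$ corresponds to an
eigenvalue $\pm\sqrt{1-\nu^2}$. Since $\int U\,dy=0$, the potential
acts at the edge of the gap in the second order. It is equivalent
there to a $\delta$-well for a particle of unit mass, of strength
\[
 \nu=\int\frac{2|\hat U(p)|^2}{p^2}\,\frac{dp}{2\pi}=\frac12\int A^2dy .
\]
In the Born approximation the reflection coefficient satisfies
$|\mathcal R|=|\hat A(k)|$. The coefficient of the logarithm in the
NLS asymptotics is $-(2\pi)^{-1}\ln(1-|\mathcal R|^2)$ \cite{zm,wf},
which for small $A$ equals $|\hat A|^2/2\pi$. Both values coincide
with (\ref{hyper}), for an arbitrary profile $A$.

Finally, consider the point-like obstacle of \cite{gk}. By this we
mean an obstacle so small that $\hat V=V_0$ on the curve (\ref{keta}).
From (\ref{vw}),
\[
 \frac{w_+}{v_+}\,d\eta=\frac1M\sqrt{\frac{\beta+t}{\beta-t}}
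 \left[\frac{\beta-t}{1+t^2}+\frac{2M^2+1+\beta t}{D(t)}\right]dt .
\]
The last fraction has poles at $t_*$ and at $1/t_*<-\beta$. Its
residues there are $(M^2+1+S)/2S$ and $-(M^2+1-S)/2S$. The required
integrals are
\[
\begin{gathered}
 \int_{-\beta}^{\beta}\frac{\sqrt{\beta^2-t^2}}{1+t^2}\,dt=\pi(M-1),\\
 \int_{-\beta}^{\beta}\sqrt{\frac{\beta+t}{\beta-t}}\,\frac{dt}{t-t_0}
 =\pi\left(1-\sqrt{\frac{t_0+\beta}{t_0-\beta}}\right),
\end{gathered}
\]
with $t_0=t_*+i0$ and $t_0=1/t_*$. The result is
\begin{equation}\label{point}
\begin{split}
 \Sigma=\frac{V_0^2}{\beta}\Bigg[1
 &+\frac{M^2+1-S}{2MS}\sqrt{\frac{S+1}{2M^2-1+S}}\\
 &+i\,\frac{M^2+1+S}{2MS}\sqrt{\frac{S-1}{2M^2-1-S}}\,\Bigg].
\end{split}
\end{equation}
The ratios of the soliton depths thus depend on the Mach number only.
As $M\to1$ we have $\alpha\to1/6$, and the depths are in the
proportion $1:7^{-2}:13^{-2}:\ldots$ For $M\gg1$ we have
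$\alpha\cong1/\pi M$ and $\nu_0\cong V_0^2/2M$. At $M=2$ equation
(\ref{point}) gives $\gamma\cong0.048V_0^2$ and $\alpha\cong0.145$, so
the first two depths are $0.11V_0^4$ and $0.0018V_0^4$.

\section{Conclusions}

A small wave amplitude is not sufficient for the linear theory to
hold. In a fixed direction outside the cone the linear amplitude is
correct to leading order in $\eps$, but the linear phase requires in
addition
\begin{equation}\label{valid}
 |G(\eta)|\ln r\ll1 .
\end{equation}
Near the cone the linear theory fails much sooner. At distances of
order $\eps^{-6}$ the layer there turns into the solitons
(\ref{rydberg}) and the waves (\ref{Fcone}). These two formulas are
leading-order results for $\eps\to0$ at fixed $M$ and fixed shape of
the obstacle.

The $j$th soliton separates at $s\sim2\beta(j+1)/\nu_j^3$. For a
point-like obstacle at $M=2$ this is about $10^2V_0^{-6}$ for the
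deepest soliton and $10^5V_0^{-6}$ for the next. In a condensate of
realistic size one should therefore expect to see at most one soliton
on each side. Its depth $\gamma^2/\alpha^2$ and the rarefaction
(\ref{inside}) are the most accessible tests of the theory.

We have made no comparison with numerical solutions and have not
studied stability. Oblique solitons are unstable to bending, although
in a sufficiently fast flow this instability is only convective
\cite{kp}. A proof that the stationary solution exists, with rigorous
bounds on the remainders, remains an open problem.

\end{document}
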